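\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{Nef logarithmic tangent bundles and log homogeneity}
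\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of projective log smooth pairs whose logarithmic tangent bundle is nef. If the underlying variety is rationally connected, this bundle is generated by its global sections, so that the variety is spherical. In general, the pair is a locally trivial bundle of such pairs over a finite \'etale quotient of an abelian variety. The proof reduces these statements to the homogeneity of the rationally connected fibers of the minimal strata of the boundary. That homogeneity is the Campana--Peternell conjecture, recently proved by Jiang and Li.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a complex projective manifold and let $D$ be a reduced divisor on $X$ with simple normal crossings. Following Brion \cite{Bri07}, the pair $(X,D)$ is called \emph{log homogeneous} if $T_X(-\log D)$ is generated by its global sections. Examples are flag varieties, toric varieties with their boundary, wonderful varieties and, more generally, smooth toroidal compactifications of spherical homogeneous spaces. Other examples, such as $\PP^n$ with a hyperplane, are homogeneous only under a non-reductive group.

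The logarithmic tangent bundle of a log homogeneous pair is nef. Conversely, suppose only that $T_X(-\log D)$ is nef. In his work on projectively flat pairs, Druel showed that $X$ is then a smooth family of rationally connected manifolds over a finite \'etale quotient of an abelian variety \cite[Proposition 3.1]{Dru21}. This leaves open the nature of the fibers, and the question whether they can vary. We answer both questions.

\begin{thm}\label{thm:rc}
Let $(X,D)$ be a reduced log smooth pair with $X$ projective and rationally connected. Then $T_X(-\log D)$ is nef if and only if it is generated by its global sections.
\end{thm}

By \cite[Theorem 3.2.1]{Bri07}, the variety $X$ is then spherical under a Levi subgroup of $\mathrm{Aut}^0(X,D)$. In particular, $X$ is rational. Moreover, $-(K_X+D)$ is base point free.

\begin{thm}\label{thm:general}
Let $(X,D)$ be a reduced log smooth pair with $X$ projective and $T_X(-\log D)$ nef. Then there is a smooth morphism $a\colon X\to A$ onto a finite \'etale quotient of an abelian variety such that $(X,D)\to A$ is locally trivial for the analytic topology, and its fiber is a rationally connected log homogeneous pair.
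\end{thm}

For $D=0$, Theorem \ref{thm:rc} is the Campana--Peternell conjecture \cite{CP91}. We do not reprove this case. It follows from the main theorem of the recent preprint of Jiang and Li \cite{JL26}: a rationally connected projective manifold on which all rational curves are free is homogeneous. We apply their theorem only to the rationally connected fibers of the minimal strata of $D$. The statement proved in this paper is Theorem \ref{thm:main}, which takes the homogeneity of these fibers as a hypothesis and does not depend on \cite{JL26}. Here is one consequence of it.

\begin{cor}\label{cor:toric}
Let $(X,D)$ be a reduced log smooth pair with $X$ projective and $T_X(-\log D)$ nef. If the minimal strata of $D$ are points, then $X$ is a toric variety and $D$ is a union of invariant divisors.
\end{cor}

\begin{rem}
The Campana--Peternell conjecture was known earlier in dimension at most five (see \cite{Kan17}). So Theorems \ref{thm:rc} and \ref{thm:general} do not depend on \cite{JL26} when the minimal strata have dimension at most five, for instance when $D\neq0$ and $\dim X\le 6$.
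\end{rem}

\subsection*{Previous results}
Demailly, Peternell and Schneider \cite{DPS94} reduced the study of projective manifolds with nef tangent bundle to the Fano case. For pairs, Winkelmann \cite{Win04} treated trivial logarithmic tangent bundles, and Druel and Lo Bianco \cite{DLB22} treated numerically flat ones. Iwai \cite{Iwa21} treated the numerically projectively flat ones with $-(K_X+D)$ nef. The logarithmic tangent bundles in these three works are nef, and their conclusions identify special classes of the pairs in Theorem \ref{thm:general}. Log homogeneous pairs were described by Brion \cite{Bri07}; see \cite{Pez26} for their combinatorial theory under non-reductive groups.

Two ideas used below come from elsewhere. Knop \cite{Kno94} recovered the little Weyl group of a spherical variety from the moment map of its cotangent bundle. Our reflections arise in the same way, except that no group is available at the start. Our gluing of sections along strata is modeled on Fujino's admissible sections \cite{Fuj00} and Koll\'ar's $\PP^1$-links \cite[Chapter 4]{Kol13}.

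\subsection*{Outline of the proof}
Let $X$ be rationally connected, let $D\neq 0$, and set $\sE:=T_X(-\log D)$. We argue by induction on the dimension. The aim is to construct vector fields on a minimal stratum and to extend them to $X$.

We first look at rational curves of least degree. If $X\setminus D$ meets a rational curve on which $\sE$ is trivial, we obtain an action of $\Gm$, and the result follows by induction. Otherwise $X\setminus D$ is covered by affine lines whose degenerations lie entirely in $D$. They show that all strata are rationally connected and that the dual complex of $D$ has finite fundamental group. We deduce that the cone over the dual complex is a fan with strictly convex support.

We then show that the tautological class of $\PP(\sE)$ is big or semiample. This gives the vanishing needed to extend vector fields, one face of the support at a time. The only obstructions come from certain facets, each of which carries a reflection. The Killing form shows that the corresponding roots are linearly independent. It follows that the vector fields which do extend generate $\sE$ along $D$. A theorem of Akhiezer on homogeneous spaces with two ends then excludes a base locus in $X\setminus D$.

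\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes notation and recalls known facts. Section \ref{sec:homogeneous} attaches a fan to a log homogeneous pair. Sections \ref{sec:curves} to \ref{sec:extension} carry out the steps above, and Section \ref{sec:proof} concludes.

\section{Notation, conventions and used facts}\label{sec:notation}

\subsection{Global conventions}
We work over $\CC$. A \emph{pair} $(X,D)$ consists of a connected projective manifold and a reduced divisor $D=\sum D_i$ with simple normal crossings. We always write
$$\sE:=T_X(-\log D),\qquad M:=-(K_X+D)=c_1(\sE),\qquad U:=X\setminus D.$$
The pair is \emph{nef} if $\sE$ is nef. Projective bundles parametrize quotients.

A \emph{rational curve} is a non-constant morphism from $\PP^1$. It is \emph{interior} if its image meets $U$, and \emph{$M$-trivial} if $M$ has degree zero on it. On a nef pair, $\sE$ is trivial on every $M$-trivial rational curve. Interior rational curves on a nef pair are free, so the $M$-trivial ones meet $D$.

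\subsection{Strata}
A \emph{stratum} is an irreducible component of an intersection of some of the $D_i$; this includes $X$. For a stratum $Y$, let $I(Y)$ be the set of $i$ with $Y\subseteq D_i$, and let $\partial Y$ be the divisor cut on $Y$ by the other components. For $i\in I(Y)$, set $N_i:=\sO_X(D_i)|_Y$. There is an exact sequence
\begin{equation}\label{eq:atiyah}
0\to\bigoplus_{i\in I(Y)}\sO_Y\,\theta_i\to\sE|_Y\to T_Y(-\log\partial Y)\to0,
\end{equation}
where the \emph{Euler section} $\theta_i$ is given locally by $x_i\partial_{x_i}$, with $x_i$ an equation of $D_i$. It identifies $\sE|_Y$ with the logarithmic Atiyah algebroid of the $N_i$. The $\theta_i$ are central for its bracket. We set $\g_Y:=H^0(Y,\sE|_Y)$.

Strata of nef pairs are nef pairs. If $Y$ is rationally connected, then $H^1(Y,\sO_Y)=0$, so $\sE|_Y$ is globally generated if and only if $(Y,\partial Y)$ is log homogeneous.

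Let $\overline Y$ be the fiber product over $Y$ of the bundles $\PP(\sO_Y\oplus N_i)$, $i\in I(Y)$. Its boundary consists of the preimage of $\partial Y$ and of the zero and infinity sections. Its logarithmic tangent bundle is the pull-back of $\sE|_Y$, and it contains $Y$ as a stratum with the same normal bundles $N_i$.

The cones $\tau_Y:=\RR_{\ge0}^{I(Y)}$ glue to the \emph{cone complex} $\Sigma$ of $(X,D)$, which is the cone over the dual complex $\cD$. We write $u_i$ for the generator of $\tau_{D_i}$.

\begin{lemma}\label{lem:residue}
Let $f\colon\PP^1\to Y$ be a morphism with $f^{-1}(\partial Y)=\{0,\infty\}$. For $i\notin I(Y)$, let $c_i$ and $c_i'$ be the multiplicities of $f^*D_i$ at $0$ and $\infty$. For $i\in I(Y)$, choose real numbers with $c_i+c_i'=\deg f^*N_i$. Then $f^*\sE$ has a section with value $\sum c_i\theta_i$ at $0$ and $-\sum c_i'\theta_i$ at $\infty$.
\end{lemma}

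\begin{proof}
Adding multiples of the $\theta_i$ with $i\in I(Y)$, we may assume that all the numbers are integers. Rational sections of the $f^*N_i$ with divisors $c_i[0]+c_i'[\infty]$ lift $f$ to $\overline Y$. Take the image of $z\partial_z$ under this lift.
\end{proof}

\subsection{The rationally connected fibration}

\begin{fact}[{\cite[Proposition 3.1 and the remark after it]{Dru21}}]\label{fact:druel}
Let $(X,D)$ be a nef pair. There is a smooth morphism $a_X\colon X\to A_X$ with rationally connected fibers onto a finite \'etale quotient of an abelian variety. The divisor $D$ has relative simple normal crossings, and the fibers are nef pairs.
\end{fact}

This applies to every stratum $Y$. Since $A_Y$ contains no rational curve, the fibers of $a_Y$ are the maximal rationally chain connected subvarieties of $Y$.

\subsection{Curves of degree zero}
Any irreducible family of pointed rational curves on $X$ can be completed, after a generically finite base change, to a family of stable maps $\pi\colon\cC\to\cK$, $e\colon\cC\to X$. Here $\cK$ is smooth and projective, $\cC$ is normal, and the marked points give a section $s$. If a vector bundle $\sF$ on $X$ is trivial on every component of every member, then cohomology and base change gives
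\begin{equation}\label{eq:transport}
e^*\sF\cong\pi^*(e\circ s)^*\sF .
\end{equation}

The \emph{source} of an action of $\Gm$ is the fixed component containing the limit at $0$ of a general point.

\begin{lemma}\label{lem:source}
Let $(X,D)$ be a nef pair. Let $\Gm$ act on $X$ with source $Y$, and suppose that the general orbit closures are $M$-trivial curves. Let $\sF$ be a vector bundle which is trivial on every $M$-trivial rational curve. Then $H^0(X,\sF)\to H^0(Y,\sF|_Y)$ is bijective. If $\sF|_Y$ is globally generated, so is $\sF$.
\end{lemma}

\begin{proof}
A section on $Y$ extends uniquely along each general orbit closure, and this defines a rational section on $X$. Apply \eqref{eq:transport} to the family of orbit closures, marked at $0$. It shows that the pull-back of this rational section to $\cC$ is regular, so the section is regular on $X$. Both assertions now follow from \eqref{eq:transport}.
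\end{proof}

\begin{lemma}\label{lem:phi}
Let $(W,\Delta)$ be a pair and let $L$ be a nef Cartier divisor with $K_W+\Delta\sim-cL$ for some $c>0$. Suppose that $W$ is not covered by rational curves of $L$-degree zero. Then there are real numbers $\varphi_i>0$ such that $L-\sum\varphi_i\Delta_i$ is pseudo-effective on $W$ and on each component $\Delta_i$.
\end{lemma}

\begin{proof}
Take $m>\max(c,2\dim W)$. Suppose that $K_W+mL$ is not pseudo-effective. By \cite{BDPP13}, there is a covering family of curves $C$ with $-K_W\cdot C>mL\cdot C$. By \cite{MM86}, a general point then lies on a rational curve of $L$-degree less than $2\dim W/m<1$, contrary to the assumption. So $L-\frac1{m-c}\Delta$ is pseudo-effective. Now subtract its asymptotic multiplicities along the $\Delta_i$ (see \cite[Chapter III]{Nak04}).
\end{proof}

\section{Log homogeneous pairs}\label{sec:homogeneous}

Let $(X,D)$ be log homogeneous with $X$ rationally connected. The group $G:=\mathrm{Aut}^0(X,D)$ is linear, and the strata are its orbit closures \cite[Corollary 2.1.3]{Bri07}. So the strata are rationally connected and log homogeneous, and the minimal ones are flag varieties.

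A convex cone is \emph{pointed} if it contains no line. Its \emph{lineality space} is the largest linear subspace that it contains.

\begin{prop}\label{prop:fan}
The cone complex $\Sigma$ embeds as a simplicial fan in a real vector space $\Lambda$, with the following properties.
\begin{enumerate}
\item The support $|\Sigma|$ is a convex polyhedral cone, and the cones of the minimal strata have dimension $\dim\Lambda$.
\item For a curve $C$, set $u(C):=\sum(D_i\cdot C)u_i\in\Lambda$. If $M\cdot C=0$, then $u(C)=0$.
\item If $\tau_Y\ne0$ lies in the lineality space of $|\Sigma|$, then $Y$ is the source of an action of $\Gm$ whose general orbit closures are $M$-trivial.
\item The variety $X$ is covered by $M$-trivial rational curves if and only if $|\Sigma|$ is not pointed.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 3.2.1]{Bri07}, $X$ is spherical under a Levi subgroup $L$ of $G$. Moreover, the $L$-orbits which are open in $G$-orbits form a smooth toroidal $L$-variety with boundary induced by $D$. The local structure theorem \cite[Theorem 29.1]{Tim11} gives a Borel subgroup $B\subseteq L$ and a $B$-stable open subset
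$$X_0\cong P_u\times\overline T.$$
Here $P_u\subseteq B$ is unipotent, $\overline T$ is a smooth toric variety whose torus $T$ is a quotient of a maximal torus of $B$, and $D\cap X_0=P_u\times(\overline T\setminus T)$. The strata of $X$ correspond bijectively to those of $\overline T$, and the minimal ones correspond to fixed points. We identify $\Sigma$ with the fan of $\overline T$.

Write each $v\in\g_X$ on $P_u\times T$ as a sum $\sum\chi\, v_\chi$, with $\chi$ a character of $T$ and $v_\chi$ invariant under $T$. Let $\Xi$ be the finite set of characters that occur. Every $\chi\in\Xi$ is non-negative on $|\Sigma|$, since $v$ is a logarithmic vector field on $X_0$. Conversely, let $u$ be a rational vector on which $\Xi$ is non-negative. Then $\g_X$ preserves the ring and the maximal ideal of the monomial valuation attached to $u$. The center of this valuation on $X$ is therefore a stratum. It meets $X_0$, so $u\in|\Sigma|$. This proves (1).

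Let $H_j$ be the prime divisors in $X\setminus X_0$. None of them contains an orbit of $G$, so they are nef. The vector fields from $P_u$ and $T$ form a frame of $\sE$ on $X_0$, and they are tangent to the $H_j$. Hence $M\sim\sum m_jH_j$ with all $m_j>0$. If $M\cdot C=0$, then $H_j\cdot C=0$ for all $j$. Intersecting $C$ with the divisors of the characters of $T$ gives (2).

In (3), choose an integral vector $u$ in the relative interior of $\tau_Y$. All $\chi\in\Xi$ vanish on $u$, so the vector field on $X_0$ defined by $u$ commutes with $\g_X$. It extends to $G\cdot X_0=X$ and generates an action of $\Gm$ with source $Y$. Since $-u\in|\Sigma|$, the general orbit closures lie in $X_0$, where $M$ is trivial. This proves (3). Finally, (4) follows from (2) and (3).
\end{proof}

The fan of a stratum $Y$ is the image of the star of $\tau_Y$ in $\Lambda/\langle\tau_Y\rangle$. A stratum whose cone has codimension one is called a \emph{wall}. A wall is \emph{inner} if it contains two minimal strata. By (3), an inner wall is a $\PP^1$-bundle with these two strata as sections, and its fibers $\Gamma$ are $M$-trivial. The relations $u(\Gamma)=0$ for inner walls determine the embedding of $\Sigma$ up to a linear isomorphism.

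\section{Preparation for the proof of Theorem \ref{thm:rc}: rational curves}\label{sec:curves}

The following assumptions hold in Sections \ref{sec:curves} and \ref{sec:convexity}.

\begin{setup}\label{setup:induction}
The pair $(X,D)$ is nef, $X$ is rationally connected, and $D\neq0$. For every stratum $Y\neq X$, the fibers of $a_Y$ are log homogeneous.
\end{setup}

Let $\mathcal S$ be either the set of interior rational curves meeting $D$, or the set of $M$-trivial interior rational curves. The first set is non-empty; we use the second only when it is non-empty. Choose $f_0\in\mathcal S$ of least degree with respect to a fixed ample divisor. Among such curves, choose it so that $j:=\#f_0^{-1}(D)$ is minimal.

Let $\cH$ be the connected component at $f_0$ of the scheme of morphisms $f\colon\PP^1\to X$ with $f^*D_i=f_0^*D_i$ for all $i$. Its tangent and obstruction spaces at $f$ are $H^0(f^*\sE)$ and $H^1(f^*\sE)=0$ (see \cite[Section 5]{KM99}). By minimality, its members are birational onto their images. Let $\cM$ be the quotient of $\cH\times(\PP^1\setminus f_0^{-1}(D))$ by the group of automorphisms of $\PP^1$ fixing the $j$ points.

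\begin{lemma}\label{lem:minimal}
A stable limit of members of $\cH$ is either contained in $D$ or again a member of $\cH$. The evaluation $\cM\to U$ is smooth and proper. Either $j=1$ and $M\cdot f_0>0$, or $j=2$, $M\cdot f_0=0$ and $\cM\to U$ is \'etale.
\end{lemma}

\begin{proof}
A limit is connected and meets $D$. If it is not contained in $D$, it has an interior component meeting $D$, and this component lies in $\mathcal S$. By minimality it is the whole curve, and the $j$ points remain distinct. This proves the first assertion and properness.

Since $f^*\sE$ is nef, the evaluation is smooth. Its relative dimension is $M\cdot f_0-1$, $M\cdot f_0$ or $M\cdot f_0+1$, according as $j=1$, $j=2$ or $j\ge3$.

Suppose that $j\ge2$ and that a fiber contains a complete curve. Over its normalization we obtain a $\PP^1$-bundle with three disjoint sections, one of which is contracted in $X$. This bundle is a product, so the family of maps is constant by the rigidity lemma. This is absurd, so the relative dimension is zero when $j\ge 2$.
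\end{proof}

We will twice use a Galois cover $p\colon X'\to X$, with $X'$ normal, which is \'etale over $U$. In codimension one, $p^*\sE$ is the logarithmic tangent sheaf of $X'$. The inertia group of a boundary divisor $\Delta\subset X'$ acts trivially on $p^*\sE|_\Delta$. Since $X$ is simply connected, these inertia groups generate the Galois group.

\begin{prop}\label{prop:torus}
If $X$ contains an $M$-trivial interior rational curve, then $(X,D)$ is log homogeneous.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:minimal} to the $M$-trivial curves. Then $j=2$, say $f_0^{-1}(D)=\{0,\infty\}$. Evaluation at $1$ makes $\cH$ a finite \'etale cover of $U$, and $\Gm$ acts on $\cH$ by reparametrization. Let $v$ be the generator of this action.

Let $Y$ be the smallest stratum containing $f_0(0)$. The map $\cH\to Y$, $f\mapsto f(0)$, is smooth. Along $f$, the field $v$ is the section $df(z\partial_z)$ of $f^*\sE$. Its value at $0$ is $\sum c_i\theta_i$, where the $c_i>0$ are the contact orders. By \eqref{eq:transport}, $v$ extends to a regular section of the pull-back of $\sE$ on the normalization of $X$ in $\cH$.

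Let $p\colon X'\to X$ be the Galois closure. The conjugates of $v$ are regular vector fields on $X'$, and each generates an action of $\Gm$. The identification $T_f\cH=H^0(f^*\sE)$ shows that the sections of the trivial bundle $f^*\sE$ are exactly the invariant vector fields along the orbit of $f$. Hence every section of $p^*\sE$ commutes with $v$. So the conjugates of $v$ generate a torus in $\mathrm{Aut}(X')$.

Let $\gamma$ be an inertia element of a boundary divisor $\Delta$. Then $\gamma v-v$ lies in the Lie algebra of this torus and vanishes along $\Delta$ as a logarithmic vector field. A torus stabilizing $\Delta$ acts faithfully on its normal bundle, so $\gamma v=v$. Therefore $v$ descends to $X$.

We obtain an action of $\Gm$ on $X$ with $M$-trivial orbit closures. Its generator restricts to $\sum c_i\theta_i$ on $Y$, so its source is $Y$. As $X$ dominates $Y$, the latter is rationally connected, and hence log homogeneous. Now apply Lemma \ref{lem:source} to $\sE$.
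\end{proof}

\begin{prop}\label{prop:boundary}
Suppose that $X$ contains no $M$-trivial interior rational curve. Then $\cD$ is connected with finite fundamental group, and all strata are rationally connected.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:minimal} to all interior curves meeting $D$. Then $j=1$.

\medskip
\noindent\textit{Step 1.} Mark each member of $\cH$ at its point of contact with $D$. Let $\cK$ be the closure of these curves in the coarse space of one-pointed stable maps. Let $\pi\colon\cC\to\cK$ be the coarse universal curve, with section $s$ and evaluation $e$. Then $e\circ s$ maps $\cK$ to a stratum $Y\ne X$, and $e^{-1}(U)=\cM$.

Set $\cC_D:=e^{-1}(D)$. By Lemma \ref{lem:minimal}, each fiber of $\cC_D\to\cK$ is either the marked point or a whole tree of rational curves. So $\cC_D$ is connected, and hence so is $D$.

Let $\cC^\nu\to X_1\to X$ be the Stein factorization of $e$ on the normalization of $\cC$. The finite map $X_1\to X$ is \'etale over $U$. It is open because $X$ is normal.

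\medskip
\noindent\textit{Step 2.} Let $\widetilde D\to D$ be the connected covering space induced by the universal cover of $\cD$. It is trivial over each stratum. The map $\cC_D\to\cK$ is proper with simply connected fibers, so the pull-back of $\widetilde D$ to $\cC_D$ comes from $\cK$. Restricting to the section $s$ shows that this pull-back is trivial.

The fibers of $\cC^\nu\to X_1$ are connected, so $\widetilde D$ is also trivial over the preimage $D'$ of $D$ in $X_1$. A lift $D'\to\widetilde D$ is an open map with compact image, and hence is onto. Thus $\widetilde D$ is compact and $\pi_1(\cD)$ is finite.

\medskip
\noindent\textit{Step 3.} Let $Y''\subset Y'\neq X$ be strata. The strata of the fibers of $a_{Y'}$ are rationally connected by Section \ref{sec:homogeneous}. So each fiber of $a_{Y'}$ meets $Y''$ in a non-empty finite union of fibers of $a_{Y''}$. This has two consequences.

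First, $\dim A_{Y'}$ is the same for all strata $Y'\ne X$, because $D$ is connected. So it suffices to show that $A_Y$ is a point. Second, for $z\in D$, the points of $Y$ joined to $z$ by chains of rational curves in $D$ have countable image in $A_Y$.

Set $g:=a_Y\circ e\circ s\circ\pi\colon\cC\to A_Y$. If a member of $\cK$ passes through $z\in D$, then $z$ is joined to its marked point by such a chain. So $g$ has finite image on $e^{-1}(z)$. By the rigidity lemma, $g$ induces a rational map $X_1\dashrightarrow A_Y$. This map is regular over $U$, since $A_Y$ has no rational curves.

Suppose that $\dim A_Y>0$. Then $g$ is not constant, since otherwise countably many fibers of $a_Y$ would cover $Y$. So there is a Galois cover $p\colon X'\to X$, \'etale over $U$, with a non-constant rational map to an abelian variety. Pulling back a suitable $1$-form gives a non-zero section $\omega$ of $p^*\sE^*$ without residues.

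A non-zero section of the dual of a nef bundle vanishes nowhere \cite[Proposition 1.16]{DPS94}. For an inertia element $\gamma$, the section $\gamma\omega-\omega$ vanishes along a divisor, so it is zero. Thus $\omega$ descends to a holomorphic $1$-form on $X$. This contradicts the rational connectedness of $X$.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:rc}: convexity}\label{sec:convexity}

\begin{prop}\label{prop:convex}
In Setup \ref{setup:induction}, suppose that $X$ contains no $M$-trivial interior rational curve. Then $\Sigma$ embeds as a simplicial fan in a real vector space $\Lambda$, with pointed convex support. The cones of the minimal strata have dimension $\dim\Lambda$, and $u(C)=0$ for every curve $C\subseteq D$ with $M\cdot C=0$.
\end{prop}

\begin{proof}
\textit{Step 1.} By Proposition \ref{prop:boundary}, every stratum $Y\neq X$ is rationally connected. So $Y$ and $\overline Y$ are log homogeneous. The open star of $\tau_Y$ in $\Sigma$ is identified with the open star of the corresponding cone in the fan of $\overline Y$. These charts are determined by the relations across inner walls, so the transition maps are linear.

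Since $\cD$ is connected, all minimal strata have the same codimension $k$. If $k=1$, then $D$ is irreducible and there is nothing to prove. Suppose that $k\ge2$.

Let $\widetilde\Sigma$ be the cone over the universal cover $\widetilde\cD$ of $\cD$. It has finitely many cones. The charts give a developing map $\delta\colon\widetilde\Sigma\to\Lambda:=\RR^k$, linear on each cone. The induced map $\widetilde\cD\to S^{k-1}$ is locally a homeomorphism onto convex spherical polyhedra.

\medskip
\noindent\textit{Step 2.} By Lemma \ref{lem:phi}, there are $\varphi_i>0$ such that $M-\sum\varphi_iD_i$ is pseudo-effective on each $D_i$. Index the rays of $\widetilde\Sigma$ by $l$, and write $D_l$ and $\varphi_l$ for the data of the corresponding component of $D$. Set $p_l:=\delta(u_l)/\varphi_l$. Let $\Pi$ be the convex hull of $0$ and the $p_l$.

We claim that $p_l$ is not a vertex of $\Pi$ if the fan of $D_l$ is not pointed. In that case $D_l$ is covered by $M$-trivial rational curves $C$. Let $c_l$ be the degree on $C$ of the normal bundle of $D_l$. Let $c_m\ge0$ be the degrees of the components of $\partial D_l$, indexed by the adjacent rays; they are not all zero. Proposition \ref{prop:fan}(2) for $\overline{D_l}$ and the choice of the $\varphi_i$ give
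$$c_l\,\delta(u_l)+\sum_m c_m\,\delta(u_m)=0,\qquad c_l\varphi_l+\sum_m c_m\varphi_m\le0.$$
So $c_l<0$, and $p_l$ is a convex combination of $0$ and the adjacent $p_m$. None of these equals $p_l$, which proves the claim.

\medskip
\noindent\textit{Step 3.} If $k=2$, then $\widetilde\cD$ is an interval. By Step 2, only its two ends can give non-zero vertices of $\Pi$. So $\Pi$ is a triangle with a vertex at $0$. Hence $\delta$ is injective, with pointed convex image.

Suppose that $k\ge3$, and give $\widetilde\cD$ the induced spherical metric. Any two points are joined by a shortest path. By local convexity, this path is an arc of a great circle, and it stays in the interior if its ends do. The interior has curvature $1$ and dimension at least two, so a shortest path in it has length at most $\pi$. By density, $\widetilde\cD$ has diameter at most $\pi$. It follows that $\delta$ is injective with convex image.

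If this image contained a line, the fan of $D_l$ would not be pointed for any ray $l$ off that line. By Step 2, $\Pi$ would lie in the line, which is absurd. So the image is pointed.

In both cases $\widetilde\cD$ is a ball. The group $\pi_1(\cD)$ acts freely on it, so it is trivial. The assertion on $u(C)$ holds in each chart by Proposition \ref{prop:fan}(2).
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:rc}: moment maps}\label{sec:moment}

In this section, $Y$ is a rationally connected stratum of a nef pair $(X,D)$ of dimension $n$. Set $P_Y:=\PP(\sE|_Y)$, with tautological class $\xi$. Let $V_Y$ be the total space of $\sE^*|_Y$. We use the symbol $\partial$ also for the preimages of $\partial Y$. Then
$$K_{P_Y}+\partial P_Y\sim-n\xi,\qquad K_{V_Y}+\partial V_Y\sim0.$$
The ring of functions on $V_Y$ is $R_Y:=\bigoplus_m H^0(Y,\mathrm S^m\sE|_Y)$. It is a graded Poisson algebra, and restriction to smaller strata respects the brackets.

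Throughout the section we assume that $\xi$ is semiample on $P_Y$. Then $B_Y:=\operatorname{Spec}R_Y$ is a normal variety, and $\mu\colon V_Y\to B_Y$ is projective with connected fibers. Let $\Phi_Y$ be a general fiber, and set $r(Y):=\dim\Phi_Y$. So $r(Y)=0$ if and only if $\xi$ is big on $P_Y$. Each stratum of $(\Phi_Y,\partial\Phi_Y)$ is a general fiber $\Phi_{Y'}$ for some stratum $Y'\subseteq Y$.

By \cite{Win04}, a pair with trivial logarithmic tangent bundle is a toric bundle over an abelian variety.

\begin{lemma}\label{lem:toric}
The logarithmic tangent bundle of $(\Phi_X,\partial\Phi_X)$ is trivial if $\xi$ is semiample on $P_X$. If $\sE|_Y$ is globally generated, then $\Phi_Y$ is a toric variety with boundary $\partial\Phi_Y$.
\end{lemma}

\begin{proof}
The differential of the Liouville form is a symplectic form on $T_{V_X}(-\log\partial V_X)$. Logarithmic forms on the projective pair $(\Phi_X,\partial\Phi_X)$ are closed, so $T_{\Phi_X}(-\log\partial\Phi_X)$ is isotropic. Its orthogonal is the trivial bundle spanned by the Hamiltonian fields of the functions on $B_X$. Thus it is a subbundle of a trivial bundle, with trivial determinant. So it is trivial, and it is spanned by such Hamiltonian fields.

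If $\sE$ is globally generated, then $B_X\to\g_X^*$ is finite, so these fields come from $\g_X$. Then $\Phi_X$ is almost homogeneous under a linear algebraic group, and hence it is toric. For a stratum $Y$, apply this to $\overline Y$. Its general fiber contains $\Phi_Y$ as a stratum.
\end{proof}

\begin{lemma}\label{lem:involution}
Suppose that $\Gamma:=\Phi_Y$ is a rational curve with $M\cdot\Gamma>0$. Then $\Gamma$ meets a single component $Y_1$ of $\partial Y$, in two points. The ring $R_Y$ is the ring of invariants of a graded involution $\iota$ of $R_{Y_1}$. Setting $\theta:=\sum(D_i\cdot\Gamma)\theta_i\in\g_{Y_1}$, we have
$$\iota\theta=-\theta\qquad\text{and}\qquad \iota v-v\in\CC\theta\quad\text{for all }v\in\g_{Y_1}.$$
\end{lemma}

\begin{proof}
By adjunction, $\Gamma$ meets $\partial V_Y$ in two points. Let $Y_1$ be a component of $\partial Y$ met by $\Gamma$. The restriction $R_Y\to R_{Y_1}$ is injective.

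\medskip
\noindent\textit{Step 1.} Let $q\in H^0(Y,\mathrm S^2\sE|_Y)$. Suppose that $q|_{Y_1}$ is the square of a combination of Euler sections which involves the Euler section of $Y_1$ in $Y$. We claim that
\begin{equation}\label{eq:rank}
\text{the composite }\ \sE^*|_Y\xrightarrow{\ q\ }\sE|_Y\to T_Y\ \text{ has generic rank at least two.}
\end{equation}
The composite is non-zero, as one sees near $Y_1$. The element $q$ is central in $R_{Y_1}$, and hence in $R_Y$. So its Hamiltonian field is tangent to the fibers of $\mu$. Up to a factor, the projection of this field to $Y$ is given by the composite.

If the rank were one, the general fibers would map onto the leaves of a fixed foliation by curves. Let $C$ be the normalization of the leaf through a general point $y$. A general element of $\sE^*_y$ would then extend to a section of $\sE^*$ over a finite cover of $C$, and so would annihilate the ample part of $\sE|_C$. Therefore $\sE|_C$ would be trivial, contradicting $M\cdot\Gamma>0$.

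\medskip
\noindent\textit{Step 2.} Suppose that $\Gamma$ meets $Y_1$ only once. Then $B_{Y_1}\to B_Y$ is finite and birational, and so is an isomorphism. The Euler section of $Y_1$ then extends to $Y$, and its square contradicts \eqref{eq:rank}.

So $B_{Y_1}\to B_Y$ is a double cover of normal varieties. Let $\iota$ be its involution. The curve $\Gamma\subset V_Y$ carries a tautological section of $\sE^*$. Pair it with the section given by Lemma \ref{lem:residue} for $c_i=c_i'=\frac12D_i\cdot\Gamma$. The result is a constant function on $\Gamma$, which shows that $\iota\theta=-\theta$. Hence $\theta^2$ is the restriction of some $q\in R_Y$.

\medskip
\noindent\textit{Step 3.} By \eqref{eq:rank}, the divisor of $q$ on $V_Y$ has a component $Q$ of multiplicity one which dominates $Y$. The intersection $Q\cap V_{Y_1}$ is a non-empty divisor in $V_{Y_1}$, contained in the irreducible divisor $\{\theta=0\}$. So the two are equal.

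The image of $\{\theta=0\}$ in $B_Y$ is the whole divisor $\{q=0\}$. So $Q$ dominates this divisor, and $q$ vanishes to order one along it. Since $q=\theta^2$ on $B_{Y_1}$, the double cover is ramified along $\{\theta=0\}$, and $\iota$ fixes this divisor pointwise. For $v\in\g_{Y_1}$, the linear function $\iota v-v$ therefore vanishes on $\{\theta=0\}$. So it is a constant multiple of $\theta$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Suppose that $\Phi_Y$ is toric, and that $M\cdot\Phi_Y>0$ if $r(Y)=1$. Then $H^1(Y,\sE(-\partial Y))=0$, except when $r(Y)=1$ and $Y_1$ is a minimal stratum. In that case this group has dimension one and is spanned by the image of $\theta$ under the connecting map.
\end{lemma}

\begin{proof}
Write $V:=V_Y$. The group is the degree one part of $H^0(B_Y,R^1\mu_*\omega_V)$. The sheaf $R^1\mu_*\omega_V$ is torsion free \cite[Theorem 6.3]{Fuj11}, and its generic rank is $h^1(\Phi_Y,\omega_{\Phi_Y})$. So it vanishes if $r(Y)\neq1$.

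Let $r(Y)=1$, and set $V_1:=V_{Y_1}$. By the same theorem, $R^1\mu_*\omega_V(V_1)$ is torsion free. It vanishes generically, so it is zero. Hence the connecting map
$$H^0(Y_1,\sE(-\partial Y_1))\to H^1(Y,\sE(-\partial Y))$$
is onto. By torsion freeness, its kernel consists of the sections taking the same value at the two boundary points of $\Gamma$. These are the $\iota$-invariant sections. If $\partial Y_1=0$, we conclude by Lemma \ref{lem:involution}.

Suppose that $\partial Y_1\neq0$. Let $\Omega_1$ be the residue on $V_1$ of the logarithmic volume form of $V$. The two residues on $\Gamma$ are opposite, so $\iota^*\Omega_1=-\Omega_1$. A function $v$ on $V_1$ vanishes on $\partial V_1$ if and only if $v\,\Omega_1$ is holomorphic. This condition is invariant under proper birational modifications of $B_{Y_1}$, and so under $\iota$. Thus, if $v\in\g_{Y_1}$ vanishes on $\partial Y_1$, so does $\iota v-v\in\CC\theta$. Since $\theta$ vanishes nowhere, $\iota v=v$.
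\end{proof}

Let $Z$ be a minimal stratum which is a flag variety. Then
$$\g_Z=\s\oplus\bigoplus_{i\in I(Z)}\CC\theta_i,$$
where $\s\cong H^0(Z,T_Z)$ is semisimple. The Killing form of $\s$ induces a positive definite scalar product $(\cdot\,,\cdot)$ on $\operatorname{Pic}(Z)_\RR$, viewed as a space of weights.

\begin{lemma}\label{lem:killing}
In Lemma \ref{lem:involution}, suppose that $Z:=Y_1=\partial Y$ is a flag variety. Let $N$ be its normal bundle in $Y$.
\begin{enumerate}
\item The restriction $\g_Y\to\g_Z$ is injective, with image $\s\oplus\bigoplus_{i\in I(Y)}\CC\theta_i$.
\item The line bundle $N$ is not trivial.
\item If $\sE|_Y$ is globally generated, then $L\cdot\Gamma=2\,(N,L|_Z)/(N,N)$ for every line bundle $L$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image in (1) is a subalgebra complementary to the central line $\CC\theta$. So it contains $\s$, and it clearly contains the $\theta_i$ with $i\in I(Y)$. This proves (1). In particular, the simply connected group $S$ with Lie algebra $\s$ acts on $Y$ and on $\sE|_Y$. It fixes the central element $q$.

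Suppose that $N$ is trivial. Since $H^1(Y,\sO_Y)=0$, the divisor $Z$ is a fiber of a morphism $Y\to\PP^1$. The group $S$ acts trivially on the base and transitively on the fibers near $Z$. So a general point $y$ has parabolic stabilizer. This stabilizer contains a one-parameter subgroup with negative weights on the tangent space to the fiber. Its other weights on $\sE_y$ are zero. The invariant tensor $q(y)$ then lies in the symmetric square of the zero weight space, whose image in $T_yY$ is a line. This contradicts \eqref{eq:rank} and proves (2).

For (3), we may assume that $L$ is one of the $N_i$ with $i\in I(Y)$. To arrange this, replace $X$ by $\overline Y\times_Y\PP(\sO_Y\oplus L)$. The old $P_Y$ is then a member of $|\xi|$ in the new one, so $\Gamma$ remains a free curve of $\xi$-degree zero. As $r(Y)\le1$ by Lemma \ref{lem:toric}, the general fiber still has the class of $\Gamma$.

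Let $\theta_0$ be the Euler section of $Z$ in $Y$, and set $N_0:=N$. Take a point of $V_Z$ over $z$ at which the $\theta_i$ have values $\lambda_i$. Its image in $\s^*$ restricts on the stabilizer of $z$ to the character of $\sum\lambda_iN_i$, up to sign. Hence the Casimir element of $\mathrm S^2\s$ is equal in $R_Z$ to
$$\sum_{i,j\in I(Z)}(N_i,N_j)\,\theta_i\theta_j.$$
By (1), this element is $\iota$-invariant. The involution $\iota$ fixes $\theta_i$ for $i\in I(Y)$, and $\iota\theta_0=-\theta_0-\sum_{i\in I(Y)}(N_i\cdot\Gamma)\theta_i$. Comparing the coefficients of $\theta_0\theta_i$ gives $(N,N)(N_i\cdot\Gamma)=2(N,N_i)$.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:rc}: extension of vector fields}\label{sec:extension}

\begin{setup}\label{setup:pointed}
In addition to Setup \ref{setup:induction}, assume that $X$ contains no $M$-trivial interior rational curve. By Propositions \ref{prop:boundary} and \ref{prop:convex}, every stratum $Y\ne X$ is rationally connected with $\sE|_Y$ globally generated, and $\Sigma$ is a fan in $\Lambda$ with pointed convex support. Set $k:=\dim\Lambda$. For $a\in\Lambda^*$, set $D_a:=\sum a(u_i)D_i$, so that $D_a\cdot C=a(u(C))$.
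\end{setup}

\subsection{Faces}
The \emph{carrier} of a stratum $Y$ is the smallest face of $|\Sigma|$ containing $\tau_Y$. We call $Y$ \emph{primitive} if its carrier has dimension $\dim\tau_Y$. By Proposition \ref{prop:fan}(4), this holds if and only if $Y$ is not covered by $M$-trivial rational curves. In particular, $X$ is primitive.

Let $Y'\subseteq Y$ be strata with the same carrier $F\neq0$. By Proposition \ref{prop:fan}(3) and Lemma \ref{lem:source}, the restriction $\g_Y\to\g_{Y'}$ is bijective. These spaces thus form a locally constant sheaf on the relative interior of $F$. As $F$ is convex, they are canonically identified with a single space $\g_F$.

For a face $F'\supseteq F$, the cones containing $\tau_Y$ with carrier $F'$ form a non-empty connected family, again by convexity. So we get restriction maps $\g_F\to\g_{F'}$. For a primitive stratum $Y$ with carrier $F$, possibly $F=0$, it also follows that
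\begin{equation}\label{eq:limit}
H^0(\partial Y,\sE|_{\partial Y})=\{\text{compatible families }(v_{F'})_{F'\supsetneq F},\ v_{F'}\in\g_{F'}\}.
\end{equation}

Take $F=|\Sigma|$. The inner walls identify all the minimal strata $Z$, together with the algebras $\g_Z$ and $R_Z$. Lemma \ref{lem:residue} and the relations $u(\Gamma)=0$ show that these identifications respect the decompositions
$$\g_Z=\s\oplus\Lambda_\CC,\qquad \theta_i\leftrightarrow u_i .$$
They also respect the classes $D_a|_Z$. Hence $\beta(a,b):=(D_a|_Z,D_b|_Z)$ is a well-defined positive semi-definite form on $\Lambda^*$.

For each facet $F$, choose an equation $\sigma_F\in\Lambda^*$ which is non-negative on $|\Sigma|$. For any stratum $Y$, we view $\sigma_F$ as a character of $\g_Y$, by restriction to $Z$ and projection to $\Lambda_\CC$.

\subsection{Reflections}
Call a stratum $Y$ \emph{good} if $\xi$ is big on $P_Y$, or if $\xi$ is semiample on $P_Y$ and $\Phi_Y$ is toric. By Lemma \ref{lem:toric}, all strata other than $X$ are good. Let $Y$ be good and primitive. Then
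\begin{equation}\label{eq:vanishing}
H^1(Y,\sE(-\partial Y))=0\quad\text{unless $Y$ is a wall and $\xi$ is not big on $P_Y$.}
\end{equation}
If $\xi$ is big, this is the Kawamata--Viehweg vanishing theorem for $K_{P_Y}+(n+1)\xi$. Otherwise it is Lemma \ref{lem:vanishing}.

Let $Y$ be a good wall whose carrier is a facet $F$. If $\xi$ is big on $P_Y$, then $\g_Y\to\g_Z$ is onto. If not, Lemma \ref{lem:killing} shows that its image is $\ker\sigma_F$. In the second case we say that $F$ is \emph{reflecting}. This depends only on $F$.

For a reflecting facet, set $\gamma_F:=u(\Phi_Y)$. The involution $\iota$ acts on $\Lambda$ as the reflection which fixes $F$ and negates $\gamma_F$. We have $\sigma_F(\gamma_F)>0$. The normal bundle of $Z$ in $Y$ is a positive multiple of $D_{\sigma_F}|_Z$. If $k\ge2$, apply Lemma \ref{lem:killing}(3) to the $D_a$ and to $M$. This gives
\begin{equation}\label{eq:root}
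\gamma_F\in\RR_{>0}\,\beta(\sigma_F,\cdot\,),\qquad (D_{\sigma_F}|_Z,-K_Z)>0 .
\end{equation}
In particular, the ray of $\gamma_F$ does not depend on the choice of $Y$.

\begin{lemma}\label{lem:extension}
Let $Y$ be a good primitive stratum and let $Y'\subseteq Y$ be a stratum. A section $v\in\g_{Y'}$ extends to $Y$ if and only if $\sigma_F(v)=0$ for every reflecting facet $F$ containing $\tau_Y$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, $v$ defines compatible elements $v_F$ for the faces $F$ containing the carrier of $Y'$. We define $v_F$ for the other faces containing $\tau_Y$ by descending induction on $\dim F$.

Choose a primitive stratum $Y''\subseteq Y$ with carrier $F$. By \eqref{eq:limit}, the elements already defined give a section on $\partial Y''$. It extends to $Y''$ by \eqref{eq:vanishing} if $F$ is not a reflecting facet, and by our assumption if it is. The last step gives a section on $Y$.
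\end{proof}

\begin{lemma}\label{lem:class}
Let $Y$ be a good stratum with $r(Y)=1$. If $Y$ is not primitive, then $u(\Phi_Y)=0$. If $Y$ is primitive, then $u(\Phi_Y)\in\RR_{>0}\,\gamma_F$ for some reflecting facet $F\supseteq\tau_Y$.
\end{lemma}

\begin{proof}
If $Y$ is not primitive, the $M$-trivial rational curves covering $Y$ lift to complete curves covering $V_Y$. So $\Phi_Y$ is $M$-trivial, and $u(\Phi_Y)=0$.

Let $Y$ be primitive, and let $\theta\in\g_{Y_1}$ be as in Lemma \ref{lem:involution}. Its restriction to $Z$ is $u(\Phi_Y)$. It does not extend to $Y$. By Lemma \ref{lem:extension}, $\sigma_F(\theta)\ne0$ for some reflecting facet $F\supseteq\tau_Y$.

On the other hand, $\theta^2$ does extend to $Y$. So its restriction to $Z$ is invariant under the reflection of $F$. This reflection therefore negates $u(\Phi_Y)$, which must be proportional to $\gamma_F$. Finally, $\sigma_F(u(\Phi_Y))>0$, because $\sigma_F$ vanishes on $\tau_Y$ and is non-negative on $\tau_{Y_1}$.
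\end{proof}

\subsection{The tautological class on $P_X$}

\begin{prop}\label{prop:good}
The stratum $X$ is good.
\end{prop}

\begin{proof}
\textit{Step 1.} Suppose that $P_X$ is covered by rational curves $C$ with $\xi\cdot C=0$. The general one is free, so $D\cdot C=-K_{P_X}\cdot C\ge2$. Mark a point of $C$ lying over some $D_i$. Since $\xi$ is globally generated on $P_{D_i}$, formula \eqref{eq:transport} shows that $e^*\xi$ is globally generated. Semiampleness descends under proper surjections onto normal varieties \cite[1.20]{Fjt83}. So $\xi$ is semiample on $P_X$.

By Lemma \ref{lem:toric}, $\Phi_X$ is a toric bundle over an abelian variety. Its boundary is non-empty, and the components of its boundary are toric. So $\Phi_X$ is toric.

\medskip
\noindent\textit{Step 2.} Otherwise, Lemma \ref{lem:phi} gives $D_\varphi=\sum\varphi_iD_i$, with all $\varphi_i>0$, such that $\xi-D_\varphi$ is pseudo-effective on $P_X$ and on each $P_{D_i}$. Then
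$$\xi^{2n-1}\ge\sum\varphi_i\,\xi^{2n-2}\cdot P_{D_i}.$$
So it suffices to find $i$ with $r(D_i)=0$. If $k=1$, then $D$ is a minimal stratum and $r(D)=0$ by Lemma \ref{lem:toric}. Suppose that $k\ge2$.

We claim that some $a\in\Lambda^*$ is positive on all the $u_i$ and on all the $\gamma_F$. If not, there is a relation $x+\sum c_F\gamma_F=0$ with $x\in|\Sigma|$ and $c_F\ge0$. The $c_F$ are not all zero, as $|\Sigma|$ is pointed. By \eqref{eq:root}, we have $\sum c_F\gamma_F=\beta(\lambda,\cdot\,)$, where $\lambda$ is a non-negative combination of the $\sigma_F$ with $(D_\lambda|_Z,-K_Z)>0$. Then $0=\lambda(x)+\beta(\lambda,\lambda)>0$, which is absurd.

Choose such an $a$ general. Then $t:=\max_l a(u_l)/\varphi_l$ is positive and is attained at a single index $i$. Suppose that $r(D_i)>0$. Let $C$ be a general complete intersection curve of very ample divisors in the toric variety $\Phi_{D_i}$.

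The divisor $tD_\varphi-D_a$ is effective with support $D-D_i$, so it has positive degree on $C$. The curves $C$ cover $P_{D_i}$ and have $\xi$-degree zero, so $D_\varphi\cdot C\le0$. Finally, $C$ is numerically a non-negative combination of the invariant curves of $\Phi_{D_i}$. Each of these is a fiber $\Phi_Y$ with $r(Y)=1$, so $D_a\cdot C\ge0$ by Lemma \ref{lem:class}. These three inequalities are incompatible.
\end{proof}

\subsection{Independence of the roots}

\begin{prop}\label{prop:independent}
As $F$ runs over the reflecting facets, the classes $D_{\sigma_F}|_Z\in\operatorname{Pic}(Z)_\RR$ are linearly independent.
\end{prop}

\begin{proof}
For $k=1$, this is Lemma \ref{lem:killing}(2). Let $k\ge2$. We will prove that
\begin{equation}\label{eq:obtuse}
\sigma_{F'}(\gamma_F)\le0\qquad\text{for every reflecting facet $F$ and every facet $F'\ne F$.}
\end{equation}
By \eqref{eq:root}, the classes then make pairwise non-acute angles and lie in an open half-space. Such vectors are linearly independent.

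\medskip
\noindent\textit{Step 1.} Suppose that $F\cap F'$ has codimension two. Choose a primitive stratum $Y$ with carrier $F\cap F'$, and work in the plane $\Lambda/\langle\tau_Y\rangle$. The components of $\partial Y$ form a chain $Y_0,\dots,Y_m$. The ends $Y_0$ and $Y_m$ have carriers $F$ and $F'$, and the others are inner walls. The stratum $Y$ is good, so there are three cases.

Suppose first that $\xi$ is big on $P_Y$. Lemma \ref{lem:phi} gives $\varphi_l>0$ such that $\xi-\sum\varphi_lY_l$ is pseudo-effective on each $P_{Y_l}$. View $\varphi$ as a positive piecewise linear function on the fan of $Y$. Intersecting with the curves $\Phi_{Y_l}$, $0<l<m$, shows that $\varphi$ is concave. Let $\ell$ be the linear function equal to $\varphi$ on the cone between $Y_0$ and $Y_1$. Then $\ell\ge\varphi$ on the support of the fan. Intersecting with $\Phi_{Y_0}$ gives $\ell(\gamma_F)\le0$. So $\gamma_F$ is not in the support. Since $\sigma_F(\gamma_F)>0$, we get $\sigma_{F'}(\gamma_F)<0$.

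Suppose next that $r(Y)=1$. The component of $\partial Y$ met by $\Phi_Y$ has $r=0$. So it is neither an inner wall nor $Y_0$. It is therefore $Y_m$, and $F'$ is not reflecting. Then $u(\Phi_Y)$ lies in the span of $F'$, and it is a positive multiple of $\gamma_F$ by Lemma \ref{lem:class}. So $\sigma_{F'}(\gamma_F)=0$.

In the remaining case, $\Phi_Y$ is a toric surface, and its invariant curves are fibers $\Phi_{Y_l}$. For $0<l<m$, such a curve joins the two minimal strata of $Y_l$. For $l=0$ or $l=m$, both of its fixed points lie over the same minimal stratum. So going around $\partial\Phi_Y$, we run back and forth along the chain an even number of times. Each run spans a cone in the fan of $\Phi_Y$ which is linearly isomorphic to the support of the fan of $Y$. That support is pointed, so there are at least four runs.

Consider two consecutive runs meeting at a curve over $Y_0$. Let $E$ be the part of $D_{\sigma_{F'}}|_{\Phi_Y}$ supported on them. It has coefficient zero on the curves over $Y_m$, and degree zero on the curves of these runs that lie over inner walls. So $E^2$ is a positive multiple of $\sigma_{F'}(\gamma_F)$. A second pair of runs gives a divisor disjoint from $E$ with the same self-intersection. By the Hodge index theorem, $E^2\le0$.

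\medskip
\noindent\textit{Step 2.} Now let $F'\ne F$ be arbitrary. Choose $x\in F'\setminus F$, and set
$$x':=x-\frac{\sigma_F(x)}{\sigma_F(\gamma_F)}\,\gamma_F .$$
Then $\sigma_F(x')=0$. By Step 1, $\sigma_{F''}(x')\ge0$ for every facet $F''$ adjacent to $F$. These conditions define $F$, so $x'\in F$. Hence $\sigma_{F'}(x')\ge0$, which is \eqref{eq:obtuse}.
\end{proof}

\section{Proof of Theorems \ref{thm:rc} and \ref{thm:general}}\label{sec:proof}

\begin{thm}\label{thm:main}
Let $(X,D)$ be a nef pair. Suppose that, for every minimal stratum $Z$, the fibers of $a_Z$ are homogeneous. Then the fibers of $a_X$ are log homogeneous, and $(X,D)\to A_X$ is locally trivial for the analytic topology.
\end{thm}

\begin{proof}
\textit{Step 1.} We prove the first assertion by induction on $\dim X$. The hypothesis is inherited by the strata of $X$. It is also inherited by the fibers of $a_X$, because their minimal strata are unions of fibers of the maps $a_Z$. So we may assume that $X$ is rationally connected and that $D\ne0$. The induction hypothesis then puts us in Setup \ref{setup:induction}. By Proposition \ref{prop:torus}, we may further assume that we are in Setup \ref{setup:pointed}.

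By Proposition \ref{prop:good} and Lemma \ref{lem:extension}, for every stratum $Y\neq X$ the image of $\g_X\to\g_Y$ is the ideal
$$\g'_Y:=\{v\in\g_Y:\ \sigma_F(v)=0\text{ for all reflecting facets }F\}.$$

\medskip
\noindent\textit{Step 2.} We show that $\g_X$ generates $\sE$ along $D$. Let $z$ be a point of a minimal stratum $Z$, and let $\eta\in\sE_z^*$ annihilate $\g'_Z$. Its restriction $\lambda$ to $\Lambda_\CC$ lies in the span of the $\sigma_F$ with $F$ reflecting. Since $\eta$ annihilates $\s$, the form $\lambda$ vanishes on the image in $\Lambda_\CC$ of the stabilizer of $z$ in $\s$. This means that $D_\lambda|_Z=0$ in $\operatorname{Pic}(Z)_\CC$. By Proposition \ref{prop:independent}, $\lambda=0$. As $\s$ generates $T_Z$, we get $\eta=0$.

Now let $Y\ne X$ be any stratum. Since $\g'_Y$ is an ideal, the closed subset of $Y$ where it fails to generate $\sE|_Y$ is stable under $\mathrm{Aut}^0(Y,\partial Y)$. If it were non-empty, it would contain a closed orbit, that is, a minimal stratum. So it is empty.

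\medskip
\noindent\textit{Step 3.} Let $W\subset U$ be the compact set where $\g_X$ does not generate $\sE$, and suppose that $W\neq\emptyset$. The linear algebraic group $G:=\mathrm{Aut}^0(X,D)$ has the open orbit $U\setminus W=G/H$, and this orbit has at least two ends. By the theorems of Borel \cite{Bor53} and Akhiezer \cite{Akh77}, it has exactly two ends, and $H$ is the kernel of a non-trivial character of a parabolic subgroup $P$.

So $G$ is reductive and $G/H$ is horospherical of rank one. Its complete embedding $X$ has exactly two other orbits, both closed (see \cite{Tim11}). They must be $D$ and $W$. The group $P/H\cong\Gm$ acts on $X$ and commutes with $G$. It acts freely on $G/H$ and fixes $D$ and $W$ pointwise.

By the Bia\l{}ynicki-Birula decomposition, $U$ is $G$-equivariantly the total space of the normal bundle $N_W$. Then $X$ is its projective completion, with $D$ at infinity. The homogeneous bundle $N_W$ is irreducible, because $G$ is transitive on the complement of its zero section. It is nef, as a quotient of $\sE|_W$. By the Borel--Weil theorem, it has a non-zero section. Translation by this section is an element of $G$ which moves $W$. This contradiction proves the first assertion.

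\medskip
\noindent\textit{Step 4.} We now show that $H^1(X,\sE)=0$ for every rationally connected log homogeneous pair, by induction on the dimension. For $D=0$, this is Bott's theorem. Let $D\ne0$. Consider an extension
$$0\to\sE\to\sF\to\sO_X\to0.$$
We must lift the section $1$ to $\sF$. Note that $\sF$ is trivial on $M$-trivial rational curves. By induction and \eqref{eq:atiyah}, lifts exist over every stratum $Y\neq X$. If $|\Sigma|$ is not pointed, Proposition \ref{prop:fan}(3) and Lemma \ref{lem:source} then give a lift over $X$.

If $|\Sigma|$ is pointed, we are in Setup \ref{setup:pointed} by Proposition \ref{prop:fan}(2). The description \eqref{eq:limit} holds for $\sF$, with the same proof. The lifts over $Z$ form an affine space under $\g_Z$. For a primitive stratum $Y$, the obstruction to extending a lift from $\partial Y$ to $Y$ lies in $H^1(Y,\sE(-\partial Y))$.

By Lemma \ref{lem:vanishing}, the lifts over $Z$ which extend across a reflecting facet $F$ form an affine hyperplane parallel to $\ker\sigma_F$. These hyperplanes have a common point by Proposition \ref{prop:independent}. By \eqref{eq:vanishing}, the corresponding lift extends over all the faces, as in the proof of Lemma \ref{lem:extension}. So $H^1(X,\sE)=0$.

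\medskip
\noindent\textit{Step 5.} Return to the pair in the statement. By Step 4 applied to the fibers, $R^1(a_X)_*T_{X/A_X}(-\log D)=0$. So local vector fields on $A_X$ lift to logarithmic vector fields on $X$. Their flows trivialize $(X,D)\to A_X$ locally.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rc} and \ref{thm:general}]
Let $(X,D)$ be a nef pair and let $Z$ be a minimal stratum. By Fact \ref{fact:druel}, the fibers of $a_Z$ are rationally connected with nef tangent bundle. They are homogeneous by \cite{JL26}. So Theorem \ref{thm:main} applies, and it gives Theorem \ref{thm:general}. If $X$ is rationally connected, then $A_X$ is a point and $\sE$ is globally generated. The converse in Theorem \ref{thm:rc} is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
Every stratum surjects onto $A_X$, so $X$ is rationally connected. By Theorem \ref{thm:main}, the pair is log homogeneous. In the proof of Proposition \ref{prop:fan}, the torus $T$ then has dimension $\dim X$. So a maximal torus of $\mathrm{Aut}^0(X,D)$ has an open orbit on $X$.
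\end{proof}

\end{document}
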